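# Exact asymptotics for adaptive testing on a regression function at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting minimax power of adaptive tests for the value of a regression function at a point. The alternative may be a union of Hölder classes, each with its own exponent, radius and separation from the null. The limit is $\alpha+(1-\alpha)\Phi(D_n)$, where $D_n$ solves one scalar equation, and it requires no continuity of the design density or the variance. As a consequence, we prove the sharp constant conjecture of Armstrong (2015) and extend it to every positive exponent, with one test for all exponents and radii. Under a sign restricted null the same limit holds up to exponent two at an interior point and up to exponent one at a boundary point. Beyond these exponents no test has nontrivial minimax power. We also obtain sharp one-sided confidence intervals, and relate the cost of adapting to a set of exponents to the dimension of that set.

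## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. pairs with
$$
Y_i=g(X_i)+\varepsilon_i,\qquad \varepsilon_i\mid X_i\sim N(0,\sigma^2(X_i)),\qquad X_i\sim F_X. \tag{1}
$$
The functions $F_X$ and $\sigma$ are known, and for some $\eta>0$,
$$
\eta t\le P(|X_1|\le t)\le t/\eta,\qquad \eta\le\sigma^2(x)\le 1/\eta\qquad\text{for }0<t<\eta,\ |x|<\eta. \tag{2}
$$
The origin may be an interior or a boundary point of the design. At a fixed level $\alpha\in(0,1)$, we test one of the hypotheses
$$
H_0:\ g=0\text{ on the support of }F_X, \tag{3}
$$
$$
H_0:\ g\le 0\text{ on the support of }F_X. \tag{4}
$$
For $\beta>0$, write $\ell=\lceil\beta\rceil-1$ and $s=\beta-\ell$. The Hölder class $\Sigma(\beta,L)$ consists of the functions on $\mathbb R$ with $|g^{(\ell)}(x)-g^{(\ell)}(y)|\le L|x-y|^s$ for all $x,y$. Our alternatives are unions of the sets
$$
\mathcal G(b,L,\beta)=\{g\in\Sigma(\beta,L):g(0)\ge b\}.
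$$

Armstrong (2015) showed that, when $\beta$ is unknown and ranges over an interval in $(0,1]$, the smallest detectable $b$ has order
$$
\Delta_n(\beta)=(\log\log n/n)^{\beta/(2\beta+1)}.
$$
The constants in his two bounds differ. He conjectured that, under further regularity of $F_X$ and $\sigma$, minimax power jumps from $\alpha$ to one at $C(\beta,L)\Delta_n(\beta)$ for some constant $C(\beta,L)$. He proposed a maximum of optimal kernel statistics as a candidate test, and asked for the best constant of his own nearest neighbor test.

We settle these questions. For $\beta\le1$, and a design density $f_X$ and variance that are continuous at zero,
$$
C(\beta,L)=L^{1/(2\beta+1)}\left(\frac{(\beta+1)(2\beta+1)\,\sigma^2(0)}{2\beta^2 f_X(0)}\right)^{\beta/(2\beta+1)}.
$$

This formula follows from a finer result that needs only (2) and covers all $\beta>0$. Measure separation by the signal-to-noise ratio $\rho_n$ of the least favorable function. At $\rho_n=\sqrt{2\log\log n}+D$, the adaptive minimax power tends to $\alpha+(1-\alpha)\Phi(D)$, where $\Phi$ is the standard normal c.d.f. One test attains this limit for all $\beta$, $L$ and $D$. More generally, the separation may depend on $(L,\beta)$ in an arbitrary way, and we find the limiting power whenever the signal-to-noise ratios diverge. This describes exactly how power at some classes can be traded for power at others.

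Several earlier results are close to ours. Lepski and Tsybakov (2000) give exact asymptotics at a point when $(\beta,L)$ is known. For separation in the supremum norm, Dümbgen and Spokoiny (2001) attain the sharp constant without knowledge of $L$. For separation in $L_2$, the iterated logarithm is due to Spokoiny (1996), and Ingster and Suslina (2003, Chapter 7) obtain a limit of the same form $\alpha+(1-\alpha)\Phi(D)$. Their test uses the radius of the smoothness class; see Ji and Nussbaum (2012, Remark 2). Kwon and Kwon (2020) study adaptive confidence intervals under monotonicity in several dimensions, with optimality up to constant factors. We know of no earlier sharp constant for the present problem.

Our lower bound combines Armstrong's mixture over bandwidths with the truncated second moment method, as used by Ingster and Suslina. Our tests are built from minimum norm elements of convex sets, as in Donoho (1994) and Armstrong and Kolesár (2018). For $\beta>1$ the resulting weights can be negative, so these tests need not be valid under (4). We repair this with a confirmation step that costs no power in the limit. That step splits Gaussian data by adding noise, a device found in Rasines and Young (2023) and Leiner et al. (2025).

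## 2. Results

Let $\nu(dx)=I(|x|<\eta)\,\sigma^{-2}(x)F_X(dx)$, and write $\|\cdot\|_\nu$ for the $L_2(\nu)$ norm. For $\theta=(b,L,\beta)$, define
$$
\rho_n(\theta)=\sqrt n\inf_{g\in\mathcal G(\theta)}\|g\|_\nu .
$$
This is a continuous increasing bijection of $(0,\infty)$ as a function of $b$ (Section 4.1). When $\beta\le1$, the infimum is attained at $(b-L|x|^\beta)_+$, since this function lies in $\mathcal G(\theta)$ and is bounded by $|g|$ for every $g\in\mathcal G(\theta)$.

The bandwidth associated with $\Sigma(\beta,L)$ is $\tau_n=(nL^2)^{-1/(2\beta+1)}$. For $a\in(0,1/2)$, let
$$
\mathcal P_n(a)=\{(L,\beta):a\le\beta\le 1/a,\ \ n^{-1+a}\le\tau_n\le n^{-a}\}.
$$
Every compact subset of $(0,\infty)^2$ lies in $\mathcal P_n(a)$ for some $a$ and all large $n$.

Fix $a$. Let $\Theta_n$ be any nonempty subset of $(0,\infty)\times\mathcal P_n(a)$, and put $\mathcal G(\Theta_n)=\bigcup_{\theta\in\Theta_n}\mathcal G(\theta)$. *Block* $j$ consists of those $\theta\in\Theta_n$ with $\lfloor\log(1/\tau_n)\rfloor=j$. Let $J_n$ index the nonempty blocks, so that $|J_n|\le1+\log n$, and let $r_{n,j}$ be the infimum of $\rho_n$ over block $j$. Define
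$$
S_n(d)=\sum_{j\in J_n}\exp\{-(r_{n,j}-d)_+^2/2\},\qquad D_n=\min\{d:S_n(d)\ge1\}.
$$
We assume that
$$
\min_{j\in J_n} r_{n,j}\to\infty. \tag{5}
$$
This says that the classes, taken one at a time, can be distinguished consistently from $g=0$.

We begin with the bound on power. Let $\mathcal G_{|x|\downarrow}$ be the set of functions that are nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$.

**Theorem 2.1.** *Under (2) and (5), every sequence of tests with $\limsup_nE_0\phi_n\le\alpha$ satisfies*
$$
\inf_{g\in\mathcal G(\Theta_n)}E_g\phi_n\le\alpha+(1-\alpha)\Phi(D_n)+o(1).
$$
*If all exponents in $\Theta_n$ are at most one, the infimum may be restricted to $\mathcal G_{|x|\downarrow}$.*

The bound is attained in each of the following cases.

- **Case A.** The null is (3), and the exponents are unrestricted.
- **Case B.** The null is (4), and the exponents are at most one.
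- **Case C.** The null is (4), the exponents are at most two, and the origin is interior, in the sense that $P(0<X_1\le t)\ge\eta t$ and $P(-t\le X_1<0)\ge\eta t$ for $0<t<\eta$.

**Theorem 2.2.** *Under (2) and (5), in each of Cases A–C there are level $\alpha$ tests with*
$$
\inf_{g\in\mathcal G(\Theta_n)}E_g\phi_n\ge\alpha+(1-\alpha)\Phi(D_n)-o(1).
$$

The limits on the exponent in Cases B and C cannot be raised.

**Proposition 2.1.** *Suppose that $\beta>2$, or that $\beta>1$ and $X_1\ge0$ almost surely. For all $n$, $b$ and $L$, every level $\alpha$ test of (4) has $\inf_{g\in\mathcal G(b,L,\beta)}E_g\phi\le\alpha$.*

We now specialize to the usual adaptation problem. Let $b_n(D,L,\beta)$ be the solution in $b$ of
$$
\rho_n(b,L,\beta)=\sqrt{2\log\log n}+D .
$$

**Corollary 2.1.** *Assume (2).*

*(i) Fix $L>0$, $D\in\mathbb R$ and $0<\underline\beta<\overline\beta<\infty$. If $\limsup_nE_0\phi_n\le\alpha$, then*
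$$
\limsup_n\ \inf_{\beta\in[\underline\beta,\overline\beta]}\ \inf_{g\in\mathcal G(b_n(D,L,\beta),L,\beta)}E_g\phi_n\le\alpha+(1-\alpha)\Phi(D).
$$
*When $\overline\beta\le1$, the inner infimum may be restricted to $\mathcal G_{|x|\downarrow}$.*

*(ii) In each of Cases A–C there is a single sequence of level $\alpha$ tests such that, for all $a$ and $D$,*
$$
\liminf_n\ \inf_{(L,\beta)\in\mathcal P_n(a)}\ \inf_{g\in\mathcal G(b_n(D,L,\beta),L,\beta)}E_g\phi_n\ge\alpha+(1-\alpha)\Phi(D),
$$
*where $\beta$ is restricted as in the case considered.*

Regularity beyond (2) is needed only to express $b_n$ as a constant times $\Delta_n(\beta)$. Suppose that
$$
\nu((0,t])/t\to\lambda_+,\qquad \nu([-t,0))/t\to\lambda_-\qquad\text{as }t\downarrow0. \tag{6}
$$
This holds with $\lambda_\pm=f_X(0\pm)/\sigma^2(0\pm)$ when these one-sided limits exist. Put $\lambda=\lambda_++\lambda_-$ and
$$
\kappa(\beta)=\inf_{g\in\mathcal G(1,1,\beta)}\Big\{\lambda_+\int_0^\infty g^2+\lambda_-\int_{-\infty}^0g^2\Big\},\qquad
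C(\beta,L)=L^{1/(2\beta+1)}\Big(\frac{2}{\kappa(\beta)}\Big)^{\beta/(2\beta+1)}.
$$
For $\beta\le1$ we have $\kappa(\beta)=\lambda\int_0^1(1-x^\beta)^2dx=2\lambda\beta^2/[(\beta+1)(2\beta+1)]$.

**Corollary 2.2.** *Under (2) and (6), $b_n(D,L,\beta)\sim C(\beta,L)\Delta_n(\beta)$ uniformly over $\mathcal P_n(a)$, for each $a$ and $D$. Hence, for every $\delta\in(0,1)$, the limit in Corollary 2.1(i) is at most $\alpha$ when $b_n$ is replaced by $(1-\delta)C(\beta,L)\Delta_n(\beta)$. The limit in Corollary 2.1(ii) equals one when $b_n$ is replaced by $(1+\delta)C(\beta,L)\Delta_n(\beta)$.*

Case B of this corollary is Armstrong's conjecture. In that case, a version of his candidate test attains the constant. Let $K_\beta(x)=(1-|x|^\beta)_+$ and $q=\lceil\log\log n\rceil$, and define
$$
T_n=\max_{\beta',h'}\frac{\sum_iK_{\beta'}(X_i/h')\,Y_i/\sigma^2(X_i)}{\big(\sum_iK_{\beta'}(X_i/h')^2/\sigma^2(X_i)\big)^{1/2}}.
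$$
The maximum is over $\beta'\in\{1/q,2/q,\dots,1\}$ and $h'\in\{e^{-i/q}:i\in\mathbb Z\}\cap[1/n,\eta)$, omitting terms with a zero denominator. Let $c_{\alpha,n}$ be the $1-\alpha$ quantile of $T_n$ under $g=0$, conditional on the design, and let $\phi_n^*=I(T_n>c_{\alpha,n})$. This test does not use $F_X$.

**Theorem 2.3.** *The test $\phi_n^*$ has level $\alpha$ for (4). Under (2), for all $a$ and $D$,*
$$
\liminf_n\ \inf_{(L,\beta)\in\mathcal P_n(a),\ \beta\le1}\ \inf_{g\in\mathcal G(b_n(D,L,\beta),L,\beta)}E_g\phi_n^*\ge\Phi(D).
$$
*Under (6), its power therefore tends to one uniformly at separation $(1+\delta)C(\beta,L)\Delta_n(\beta)$.*

The proof also applies with level $1/q$ in place of $\alpha$. Running the test at that level, and otherwise rejecting with probability $\alpha-1/q$, attains the exact limit $\alpha+(1-\alpha)\Phi(D)$.

## 3. Applications and extensions

### 3.1. Confidence intervals for a monotone function at the boundary

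Let $\hat c^*$ be the supremum of the $y$ for which $\phi_n^*$ rejects when applied to the responses $Y_i-y$. The interval $[\hat c^*,\infty)$ covers $g(0)$ with probability at least $1-\alpha$ whenever $g\le g(0)$. This includes a nonincreasing function observed at the left end of the design. The excess length of this interval has the best possible constant.

**Corollary 3.1.** *Assume (2) and (6), and fix $L>0$, $\delta\in(0,1)$ and $0<\underline\beta<\overline\beta\le1$. If $[\hat c,\infty)$ has asymptotic coverage at least $1-\alpha$ over $\mathcal G_{|x|\downarrow}$, then*
$$
\limsup_n\inf_{\beta\in[\underline\beta,\overline\beta]}\ \inf_{g\in\Sigma(\beta,L)\cap\mathcal G_{|x|\downarrow}}P_g\big(g(0)-\hat c<(1-\delta)C(\beta,L)\Delta_n(\beta)\big)\le\alpha .
$$
*With $\hat c^*$ in place of $\hat c$ and $1+\delta$ in place of $1-\delta$, the same infimum tends to one.*

### 3.2. Adaptation over a thin set of exponents

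If all the $r_{n,j}$ equal a common value $r$, then
$$
D_n=r-\sqrt{2\log|J_n|}. \tag{7}
$$
The cost of adaptation is thus set by the number of occupied blocks. For a fixed set of exponents, this number is governed by the dimension of the set.

Fix $L$ and $u\in(0,1)$. Let $\mathcal G_n^u(\beta)=\mathcal G(b,L,\beta)$, where $b$ solves $\rho_n(b,L,\beta)^2=2u\log\log n$. Under (6), this multiplies the sharp constant by $u^{\beta/(2\beta+1)}$. Recall that the packing dimension of a set $E$ is the infimum, over countable covers $E\subset\bigcup_mE_m$ by bounded sets, of the supremum of the upper box dimensions of the $E_m$ (Falconer, 2003, Chapter 3).

**Corollary 3.2.** *Assume (2), and consider level $\alpha$ tests in any of Cases A–C.*

*(i) Let $B$ be a nonempty set of exponents that is bounded away from $0$ and $\infty$. The minimax power against $\bigcup_{\beta\in B}\mathcal G^u_n(\beta)$ tends to one if the upper box dimension of $B$ is less than $u$. It tends to $\alpha$ if the lower box dimension is greater than $u$.*

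*(ii) For any sequence of tests, the set*
$$
E=\Big\{\beta:\ \liminf_n\inf_{g\in\mathcal G_n^u(\beta)}E_g\phi_n>\alpha\Big\}
$$
*has packing dimension at most $u$. Conversely, for any set of exponents with packing dimension less than $u$, there are tests for which this lower limit equals one at every $\beta$ in the set.*

In particular, the lower bound does not depend on letting $\beta$ vary with $n$. A given sequence of tests can beat $C(\beta,L)$ by a constant factor only on a Lebesgue null set of exponents.

### 3.3. The nearest neighbor test

Order the data by increasing $|X_i|$. Armstrong's test rejects when the maximum of $k^{-1/2}\sum_{i\le k}Y_{(i)}$, over the $k$ with $|X_{(k)}|<\eta$, exceeds its $1-\alpha$ quantile under $g=0$. Define
$$
\operatorname{eff}(\beta)=2\Big(\frac{\beta+1}{2\beta+1}\Big)^{1+1/\beta}.
$$

**Proposition 3.1.** *Assume (2) and (6), that $\sigma$ is constant, and that $F_X$ is continuous. Fix $L$ and $\beta\le1$, and let $b=\gamma\operatorname{eff}(\beta)^{-\beta/(2\beta+1)}C(\beta,L)\Delta_n(\beta)$. The infimum over $\mathcal G(b,L,\beta)$ of the power of the nearest neighbor test tends to one if $\gamma>1$. Its upper limit is at most $\alpha$ if $0<\gamma<1$.*

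The asymptotic relative efficiency of that test is therefore $8/9$ at $\beta=1$, and tends to $2/e$ as $\beta\downarrow0$.

## 4. Proofs

Throughout, $a\le\beta\le1/a$, and $h=(b/L)^{1/\beta}$ is the width associated with $\theta=(b,L,\beta)$. The positive constants $c$ and $C$ may change from line to line. They depend only on $a$, $\eta$ and numbers declared fixed. Terms $o(1)$ are uniform over blocks, over the functions considered, and over designs in the event $A_n$ of Lemma 4.3.

### 4.1. Preliminary lemmas

Put $M=2/\eta^2$. Call a measure $\mu$ *regular on* a set of radii if $t/M\le\mu([-t,t])\le Mt$ for all $t$ in that set. By (2), $\nu$ is regular on $(0,\eta)$. Write $\|g\|_{\mu,W}^2=\int_Wg^2\,d\mu$, and let $R_0=(2M^2)^{2\lceil1/a\rceil}$.

**Lemma 4.1.** *Let $\mu$ be regular on $[t/R_0,t]$. Let $g$ satisfy the Hölder condition of $\Sigma(\beta,L)$ on $[-t,t]$, and put $N=\|g\|_{\mu,[-t,t]}$. For each $0\le k\le\ell$ there is a point $\xi_k\in[-t,t]$ with $|g^{(k)}(\xi_k)|\le CNt^{-k-1/2}$. Moreover,*
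$$
\sup_{|x|\le t}|g^{(k)}(x)|\le C(Lt^{\beta-k}+Nt^{-k-1/2}).
$$

*Proof.* Put $t'=t/R_0$ and $Q=2M^2$. For $0\le i\le\ell$, the set $\{Q^{2i}t'<|x|\le Q^{2i+1}t'\}$ has measure at least $Q^{2i}t'(Q/M-M)\ge t'$. It therefore contains a point $x_i$ with $|g(x_i)|\le N/\sqrt{t'}$. These points are at least $t'$ apart. The divided difference of $g$ at $x_0,\dots,x_k$ is thus at most $CNt^{-k-1/2}$ in absolute value, and it equals $g^{(k)}(\xi_k)/k!$ for some $\xi_k\in[-t,t]$.

The Hölder condition now gives the second claim for $k=\ell$. Smaller $k$ follow from $\sup|g^{(k)}|\le|g^{(k)}(\xi_k)|+2t\sup|g^{(k+1)}|$. ∎

Fix a smooth function $\psi_0:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\psi_0(0)=1$. For a large enough constant $C_0$,
$$
\psi_\theta(x)=2b\,\psi_0\big(x/(C_0h)\big)\quad\text{belongs to}\quad\mathcal G(2b,L/2,\beta).
$$
Hence $\rho_n(\theta)\le Cb\sqrt{nh}$ when $h\le c$. In the other direction, apply Lemma 4.1 to $g\in\mathcal G(\theta)$ with $k=0$ and $t=\epsilon h$. It gives $b\le C\epsilon^\beta b+C\|g\|_\nu(\epsilon h)^{-1/2}$. Taking $\epsilon$ to be a small constant, we conclude that
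$$
\rho_n(\theta)^2\asymp nb^2h=(h/\tau_n)^{2\beta+1}\qquad\text{for }h\le c. \tag{8}
$$
The function $b\mapsto\rho_n(b,L,\beta)$ is finite, nondecreasing and convex. By (8), it is positive and tends to zero with $b$. It is therefore an increasing bijection of $(0,\infty)$.

Let $\bar r=2\sqrt{\log\log n}$. Call $\theta$ *moderate* if $(L,\beta)\in\mathcal P_n(a)$ and $1\le\rho_n(\theta)\le\bar r+1$. For large $n$, (8) and monotonicity in $b$ show that every moderate $\theta$ satisfies
$$
c\tau_n\le h\le C\rho_n(\theta)^2\tau_n,\qquad b\sqrt{nh}\asymp\rho_n(\theta). \tag{9}
$$

The next lemma lets us work with compactly supported functions. Since (2) allows gaps in the design, a function of small norm can be large between design points. For this reason we cut off on a logarithmic scale.

**Lemma 4.2.** *Fix $H\ge1$. Let $R$ exceed a sufficiently large constant, and put $\delta=1/\log R$ and $W=[-Rh,Rh]$. Let $\mu$ be regular on $[h/R_0,Rh]$. Suppose that $g$ satisfies the Hölder condition of $\Sigma(\beta,(1+H\delta)L)$ on $W$, that $g(0)\ge(1-H\delta)b$, and that $\|g\|_{\mu,W}\le Hb\sqrt h$. Then some $\tilde g\in\mathcal G(\theta)$ vanishes outside $W$ and satisfies*
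$$
\|\tilde g\|_\mu\le\|g\|_{\mu,W}+C\delta b\sqrt h .
$$

*Proof.* Replacing $g$ by $g(h\,\cdot)/b$ and $\mu$ by $\mu(h\,\cdot)/h$, we may assume $b=h=L=1$. By Lemma 4.1,
$$
|g^{(k)}(x)|\le C\max(|x|,1)^{\beta-k}\qquad\text{for }|x|\le R,\ k\le\ell .
$$
Let $\chi_0$ be a fixed smooth nonincreasing function that equals $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$. Put $\chi(x)=\chi_0(\delta\log|x|)$. Then $\chi=1$ on $[-\sqrt R,\sqrt R]$, and $|\chi^{(k)}(x)|\le C\delta|x|^{-k}$ for $1\le k\le\ell+1$.

We claim that $g\chi$, extended by zero, lies in $\Sigma(\beta,1+C\delta)$. It suffices to compare points with $|y|\le|x|\le R$ and $|x|>\sqrt R$. Write $G=g^{(\ell)}$ and $(g\chi)^{(\ell)}=G\chi+F$.

By the Leibniz rule, $F$ is continuously differentiable, with $|F(t)|\le C\delta|t|^s$ and $|F'(t)|\le C\delta|t|^{s-1}$. Use the second bound if $|x-y|\le|x|/2$, and the first bound otherwise. In both cases $|F(x)-F(y)|\le C\delta|x-y|^s$.

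For the main term, $0\le\chi(x)\le\chi(y)\le1$, and
$$
|G(x)\chi(x)-G(y)\chi(y)|\le\chi(x)(1+H\delta)|x-y|^s+(\chi(y)-\chi(x))\,|G(y)|. \tag{10}
$$
If $|y|>|x|/3$, then $|G(y)|\le C|x|^s$ and
$$
\chi(y)-\chi(x)\le C\delta\,\frac{|x|-|y|}{|x|}\le C\delta\,\frac{|x-y|^s}{|x|^s}.
$$
If $|y|\le|x|/3$, Lemma 4.1 provides a point $\xi$ with $|\xi|\le|x|/3$ and $|G(\xi)|\le CR^{-1/4}\le C\delta$. Here $|y-\xi|\le|x-y|$ and $|x-y|\ge1$, so $|G(y)|\le(1+C\delta)|x-y|^s$. In either case the right side of (10) is at most $(1+C\delta)|x-y|^s$. This proves the claim.

Thus $g\chi\in\mathcal G(1-\epsilon,1+\epsilon,\beta)$ with $\epsilon=C\delta\le1/2$. Set $\tilde g=(1-2\epsilon)g\chi+2\epsilon\psi_\theta$. Its Hölder constant is at most $(1-2\epsilon)(1+\epsilon)+\epsilon\le1$. Its value at zero is at least $(1-2\epsilon)(1-\epsilon)+4\epsilon\ge1$. The norm bound follows from $|g\chi|\le|g|$ and $\|\psi_\theta\|_\mu\le C$. ∎

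Let $\nu_n$ be the measure that places mass $1/(n\sigma^2(X_i))$ at each $X_i\in(-\eta,\eta)$.

**Lemma 4.3.** *There are events $A_n$, determined by the design, with $P(A_n)\to1$ and on which the following statements hold for large $n$.*

*(i) For $n^{-1+a/2}\le t<\eta$ and every interval $I\subset[-t,t]$, we have $|\nu_n(I)-\nu(I)|\le n^{-a/8}t$. In particular, $\nu_n$ is regular on this range.*

*(ii) Fix $H$. Let $\theta$ be moderate, $1\le R\le(\log n)^5$ and $W=[-Rh,Rh]$. Let $g$ satisfy the Hölder condition of $\Sigma(\beta,2L)$ on $W$. If either $\|g\|_{\nu,W}$ or $\|g\|_{\nu_n,W}$ is at most $Hb\sqrt h$, then*
$$
\sqrt n\,\big|\|g\|_{\nu_n,W}-\|g\|_{\nu,W}\big|=o(1).
$$

*Proof.* Symmetrize the empirical process. Given the design, the symmetrized sum over an interval is a difference of two partial sums of independent centered variables, taken in the order of the $X_i$. Doob's inequality and (2) then give
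$$
E\sup_{I\subset[-t,t]}|\nu_n(I)-\nu(I)|\le C\sqrt{t/n}.
$$
Markov's inequality and a union bound over dyadic $t$ yield (i), with failure probability $O(n^{-a/8}\log n)$.

For (ii), Lemma 4.1 shows that, on $W$,
$$
|g|\le CbR^{1/a},\qquad |g(x)-g(y)|\le CbR^{1/a}\big(|x-y|/(Rh)\big)^a .
$$
Divide $W$ into $N=\lceil n^{a/16}\rceil$ intervals of equal length, and approximate $g^2$ by a constant on each. By (i),
$$
n\big|\|g\|^2_{\nu_n,W}-\|g\|^2_{\nu,W}\big|\le Cnb^2h\,R^{1+2/a}\big(N^{-a}+Nn^{-a/8}\big).
$$
The right side is $O(n^{-c})$ by (9). ∎

From now on, write
$$
r_j=\min(r_{n,j},\bar r),\qquad w_j=e^{r_j^2-j},\qquad W_j=[-w_j,w_j].
$$
Fix $d$. Replacing $r_{n,j}$ by $r_j$ in $S_n(d)$, or deleting the terms with $r_{n,j}\ge\bar r$, changes the sum by at most $(1+\log n)e^{-(\bar r-d)^2/2}=o(1)$.

If $\theta$ has bandwidth index $j$ and $|\rho_n(\theta)-r_j|\le1$, then (9) gives
$$
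\log(w_j/h)=r_j^2+O(\log r_j),\qquad w_j/h\le Ce^{r_j^2}\le(\log n)^5 .
$$
Lemmas 4.2 and 4.3 are therefore available with $W=W_j$. After multiplication by $\sqrt n$, the error term in Lemma 4.2 is $O(1/r_j)$.

### 4.2. Proof of Theorem 2.1

By passing to subsequences, we may assume that $D_n$ converges in $[-\infty,\infty]$. There is nothing to prove if the limit is $+\infty$. Otherwise, fix $D>d>\lim D_n$, so that $S_n(d)\ge1$ for large $n$. It suffices to show that
$$
\inf_{g\in\mathcal G(\Theta_n)}E_g\phi_n\le1-\Phi(-D)(1-E_0\phi_n)+o(1). \tag{11}
$$

Keep only the blocks with $r_{n,j}<\bar r$. Give them probabilities $\pi_j$ proportional to $e^{-(r_j-d)^2/2}$. For large $n$ the normalizing sum is at least $1/2$, so $\pi_j\le2e^{-(r_j-d)^2/2}$.

Choose $\theta_j$ in block $j$ with $\rho_n(\theta_j)\le r_j+1/r_j$. Apply Lemma 4.2 to a near minimizer of the norm in $\mathcal G(\theta_j)$. This gives $g_j\in\mathcal G(\theta_j)$ that vanishes outside $W_j$ and has $\sqrt n\|g_j\|_\nu=r_j+o(1)$. If $\beta\le1$, we take instead $g_j=(b-L|x|^\beta)_+$, which has the same properties and lies in $\mathcal G_{|x|\downarrow}$. The $g_j$ do not depend on the data.

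Condition on a design in $A_n$. By Lemma 4.3, $\hat r_j:=\sqrt n\|g_j\|_{\nu_n}=r_j+o(1)$. The likelihood ratio of $g_j$ to $0$ is
$$
\Lambda_j=\exp(\hat r_jZ_j-\hat r_j^2/2),\qquad Z_j=\hat r_j^{-1}\sum_ig_j(X_i)Y_i/\sigma^2(X_i),
$$
and $Z_j$ is standard normal under the null. Let
$$
U_j=\Lambda_j\,I(Z_j\le\hat r_j-D),\qquad U=\sum_j\pi_jU_j .
$$
Then $E_0U_j=\Phi(-D)$ and $U_j\le e^{(\hat r_j-D)^2/2}$. With $\zeta=(D-d)/2$, it follows that for large $n$,
$$
\pi_jU_j\le2e^{-\zeta r_j}. \tag{12}
$$

We next bound $E_0U^2$. Call a pair $(j,k)$ *near* if $|j-k|\le\max(r_j,r_k)^3$. For a near pair with $r_j\ge r_k$, (12) gives
$$
\pi_j\pi_kE_0U_jU_k\le2\pi_k\exp\{-\zeta\max(\underline r,|j-k|^{1/3})\},\qquad \underline r=\min_ir_i .
$$
The near pairs, including the diagonal, therefore contribute at most
$$
4\sum_{i\in\mathbb Z}\exp\{-\zeta\max(\underline r,|i|^{1/3})\}.
$$
This tends to zero by (5) and dominated convergence.

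Now let $j-k>r^3$, where $r=\max(r_j,r_k)$. Write $b_k$ and $h_k$ for the separation and width of $\theta_k$. By (9), $w_j\le Ce^{r^2-r^3}h_k$. By Lemma 4.1, $|g_k|\le Cb_k$ on $[-h_k,h_k]$. Hence $c_{jk}=n\int g_jg_k\,d\nu_n$ satisfies
$$
|c_{jk}|\le C\hat r_jb_k\sqrt{nw_j}\le Cr^2e^{(r^2-r^3)/2}=o(1).
$$
A Gaussian change of measure gives
$$
E_0U_jU_k=e^{c_{jk}}P\big(Z\le-D-c_{jk}/\hat r_j,\ Z'\le-D-c_{jk}/\hat r_k\big),
$$
where $Z,Z'$ are jointly normal with mean zero, unit variances and correlation $c_{jk}/(\hat r_j\hat r_k)$. The right side is $\Phi(-D)^2+o(1)$.

We have shown that $E_0U^2\le\Phi(-D)^2+o(1)$, so $E_0|U-\Phi(-D)|=o(1)$. Still conditionally on the design,
$$
\sum_j\pi_jE_{g_j}(1-\phi_n)\ge E_0[U(1-\phi_n)]\ge\Phi(-D)E_0(1-\phi_n)-o(1).
$$
Integrating over the design and using $P(A_n)\to1$ proves (11). ∎

### 4.3. Proof of Theorem 2.2

The main step is the construction of tests whose size vanishes.

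**Lemma 4.4.** *Assume (2) and (5). Fix $d<d'$, and suppose that $S_n(d')\le1$ for large $n$. In each of Cases A–C there are tests $\phi_n^0$ whose size tends to zero and for which*
$$
\liminf_n\inf_{g\in\mathcal G(\Theta_n)}E_g\phi_n^0\ge\Phi(d).
$$

*Proof.* For each $\theta$ in block $j$, decrease $b$ until $\rho_n(\theta)=r_j$. This only enlarges the alternative.

*Step 1: linear statistics.* Partition block $j$ into groups. Within a group, $\ell$ is constant and each of $\log b$, $\log h$ and $\beta$ varies by at most $r_j^{-4}$. By (9), $\log b$ and $\log h$ range over intervals of length $O(\log r_j)$. For large $n$, at most $r_j^{13}$ groups are thus needed.

For a function $g$, let $v(g)\in\mathbb R^n$ have entries $g(X_i)I(X_i\in W_j)/\sigma(X_i)$, so that $|v(g)|=\sqrt n\|g\|_{\nu_n,W_j}$. For a group $\Gamma$, let $v_\Gamma$ be the shortest vector in the closed convex hull of
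$$
\{v(g):g\in\mathcal G(\theta),\ \theta\in\Gamma\}.
$$
This vector is a measurable function of the design, because the hull is generated by a fixed countable family that is dense in the uniform norm on $W_j$. We claim that, on $A_n$,
$$
|v_\Gamma|\ge r_j-o(1). \tag{13}
$$

Let $g$ be a finite convex combination of functions from the classes in $\Gamma$. Among the parameters involved, let $\theta^*=(b^*,L^*,\beta^*)$ have the smallest exponent, and define $h^*$ and $s^*$ accordingly. For any other parameter involved and $x,y\in W_j$,
$$
\begin{aligned}
L|x-y|^s&=bh^{-\ell}\big(|x-y|/h\big)^s\\
&\le(1+Cr_j^{-4})\,(2w_j/h^*)^{s-s^*}L^*|x-y|^{s^*}\\
&\le(1+Cr_j^{-2})\,L^*|x-y|^{s^*}.
\end{aligned}
$$
Also $g(0)\ge(1-r_j^{-4})b^*$. If $|v(g)|\le r_j$, Lemma 4.3 and then Lemma 4.2, both applied at $\theta^*$, give
$$
r_j=\rho_n(\theta^*)\le\sqrt n\|g\|_{\nu,W_j}+O(1/r_j)\le|v(g)|+o(1).
$$
This proves (13).

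Define
$$
Z_\Gamma(Y)=|v_\Gamma|^{-1}\sum_{i:X_i\in W_j}v_{\Gamma,i}Y_i/\sigma(X_i),
$$
with $Z_\Gamma=0$ if $v_\Gamma=0$. Given a design in $A_n$, this statistic is normal with unit variance and mean $\langle v_\Gamma,v(g)\rangle/|v_\Gamma|$. The minimality of $v_\Gamma$ gives $\langle v_\Gamma,v(g)\rangle\ge|v_\Gamma|^2$ on the hull. The mean is therefore at least $r_j-o(1)$ whenever $g$ belongs to one of the classes in $\Gamma$.

Say that block $j$ *signals* if $Z_\Gamma>r_j-d$ for one of its groups. Put $d''=(d+d')/2$. Consider any collection of blocks whose statistics all have mean at most $d''-d$. The probability that one of them signals is at most
$$
\sum_jr_j^{13}e^{-(r_j-d'')^2/2}\le C\,(S_n(d')+o(1))\max_jr_j^{13}e^{-(d'-d'')r_j}=o(1). \tag{14}
$$

*Step 2: Case A.* Reject when some block signals. By (14), the size tends to zero. By (13), the power is at least $\Phi(d)-o(1)$.

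*Step 3: the test in Cases B and C.* For each $z\in\{1,2,4,\dots\}$ we construct a test from the blocks with $z\le r_j<2z$, if there are any. We reject when one of these tests rejects. By (5), the smallest relevant $z$ tends to infinity.

Put $\gamma=z^{-3/4}$, draw independent standard normal variables $\omega_i$, and set
$$
Y_i'=\frac{Y_i+\gamma\sigma(X_i)\omega_i}{\sqrt{1+\gamma^2}},\qquad
Y_i''=\frac{\gamma Y_i-\sigma(X_i)\omega_i}{\sqrt{1+\gamma^2}}.
$$
Given the design, $Y'$ and $Y''$ are independent samples from (1), with regression functions $g/\sqrt{1+\gamma^2}$ and $\gamma g/\sqrt{1+\gamma^2}$.

Use $Y'$ to find the blocks with $z\le r_j<2z$ that signal. If there are none, accept. Otherwise, let $\hat w$ be the smallest $w_j$ among them. For the intervals $I=(0,t]$ and $I=[-t,0)$, where $t=\hat we^i$ and $i$ is an integer with $|i|\le5z^2$, compute
$$
V_I=(n\nu_n(I))^{-1/2}\sum_{X_l\in I}Y_l''/\sigma^2(X_l),
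$$
with $V_I=0$ if $I$ contains no observation. Reject if some $V_I$ exceeds $z^{1/8}$. Since $z\le\bar r$, all these radii lie in $[n^{-1+3a/4},n^{-a/2}]$ for large $n$.

Under (4), and given the design and $Y'$, each nontrivial $V_I$ is normal with unit variance and nonpositive mean. The size of the combined test is therefore at most
$$
\sum_z2(10z^2+1)\exp(-z^{1/4}/2)=o(1).
$$

*Step 4: power in Cases B and C.* Let $g\in\mathcal G(\theta)$, with $\theta$ in block $j$ and $z\le r_j<2z$. Condition on a design in $A_n$. Since $r_j\gamma^2=o(1)$, block $j$ signals on $Y'$ with probability at least $\Phi(d)-o(1)$. It remains to show that the second stage then rejects, except with probability $o(1)$.

Put $p=g'(0)$ if $\beta>1$, and $p=0$ otherwise. Let $t_0=2^{-1/\beta}h$. Since $\beta\le2$,
$$
|g(x)-g(0)-px|\le L|x|^\beta\le g(0)/2\qquad\text{for }|x|\le t_0 .
$$
Let $\Psi(t)=\sqrt{nt}\,(g(0)+|p|t)$. For $n^{-1+3a/4}\le t\le t_0$, we claim that
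$$
\sqrt n\|g\|_{\nu_n,[-t,t]}\le C\Psi(t),\qquad
\max_{I\in\{(0,t],\,[-t,0)\}}\frac{\sqrt n\int_Ig\,d\nu_n}{\sqrt{\nu_n(I)}}\ge c\Psi(t). \tag{15}
$$
The first inequality follows from the regularity of $\nu_n$. For the second, when $p=0$, use the half with the larger mass. When $p\ne0$ we are in Case C, and we use the half on which $px>0$. There $g\ge g(0)/2+|px|$ and $\nu_n(I)\asymp t$. Moreover $\int_I|x|\,d\nu_n\ge ct^2$, because $[-\epsilon t,\epsilon t]$ carries at most half the mass of $I$ when $\epsilon$ is a small constant. This proves (15).

By (9), $\Psi(t_0/e)\ge c_1z$ for a constant $c_1>0$. Let $t^*\le t_0/e$ solve $\Psi(t^*)=c_1z$. Consider a block $k$ with $w_k\le t^*z^{-4}$. By (15), and because $\Psi(t)/\sqrt t$ is nondecreasing, each of its statistics has mean at most
$$
C\Psi(w_k)\le Cz^{-2}\Psi(t^*)=o(1).
$$
By (14), the probability that any such block signals is $o(1)$.

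With probability at least $\Phi(d)-o(1)$, we therefore have
$$
t^*z^{-4}<\hat w\le w_j\le Ce^{4z^2}h .
$$
On this event, for large $n$, the smallest radius $\hat we^{-5z^2}$ of the second stage is at most $t_0$. Let $t$ be the largest second stage radius not exceeding $t_0$. Then
$$
t\ge\min(t_0/e,\ \hat we^{5z^2})\ge t^* .
$$
By (15), one of the two statistics at radius $t$ has mean at least $c\gamma\Psi(t^*)\ge cz^{1/4}$. Since $Y''$ is independent of $Y'$, this statistic exceeds $z^{1/8}$ with conditional probability $1-o(1)$.

Finally, averaging over the $\omega_i$ gives a rejection probability that depends only on the data. ∎

We record how such tests are combined. Let $\phi^0_{n,i}$, $i=1,2,\dots$, be sequences of tests whose sizes tend to zero. Choose $i_n\to\infty$ so slowly that the sum $\alpha_n$ of the sizes of $\phi^0_{n,1},\dots,\phi^0_{n,i_n}$ tends to zero. Once $\alpha_n\le\alpha$, the test
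$$
\phi_n=\alpha-\alpha_n+(1-\alpha+\alpha_n)\max_{i\le i_n}\phi^0_{n,i} \tag{16}
$$
has level $\alpha$. For each $i\le i_n$, it satisfies $\phi_n\ge\alpha+(1-\alpha)\phi^0_{n,i}-\alpha_n$.

To prove Theorem 2.2, it suffices to bound the minimax power along subsequences on which $D_n$ converges in $[-\infty,\infty]$. If the limit is $-\infty$, take $\phi_n=\alpha$. Otherwise, Lemma 4.4 applies to all $d<d'<\lim D_n$. By (16), the minimax power is then at least $\alpha+(1-\alpha)\Phi(d)-o(1)$. Let $d$ increase to $\lim D_n$. ∎

### 4.4. Proof of Proposition 2.1

Take $g_N(x)=b-Nx^2$ in the first case and $g_N(x)=b-Nx$ in the second. The $\ell$th derivative of $g_N$ is constant, so $g_N\in\mathcal G(b,L,\beta)$. The function $\min(g_N,0)$ satisfies (4). By (2), it differs from $g_N$ on a set whose $F_X$-probability tends to zero as $N\to\infty$. For fixed $n$, the total variation distance between the two laws of the sample therefore tends to zero. ∎

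### 4.5. Proofs of Corollaries 2.1 and 2.2

In Corollary 2.1, every class has $\rho_n=\sqrt{2\log\log n}+D$. In part (i), $\log(1/\tau_n)=\log(nL^2)/(2\beta+1)$ ranges over an interval whose length has order $\log n$. Thus $|J_n|\asymp\log n$, and (7) gives $D_n\to D$. Theorem 2.1 now applies.

In part (ii), $|J_n|\le1+\log n$, so $\liminf_nD_n\ge D$. Apply Lemma 4.4 for all rational $a$, $D$ and $d<D$, and combine the resulting tests by (16). Monotonicity in $a$ and $D$ extends the conclusion to real values.

For Corollary 2.2, rescaling gives
$$
\frac{\rho_n(\theta)^2}{nb^2h}=\inf_{g\in\mathcal G(1,1,\beta)}\|g\|^2_{\mu_h},\qquad\mu_h=\nu(h\,\cdot)/h .
$$
Let $\mu_0$ have density $\lambda_+$ on $(0,\infty)$ and $\lambda_-$ on $(-\infty,0)$. It is regular on $(0,\infty)$, so the argument for (8) shows that $\kappa(\beta)\asymp1$. By (6), $\mu_h(I)\to\mu_0(I)$ as $h\to0$ for every bounded interval $I$.

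Fix a large $R$, and restrict the infimum to functions that vanish outside $[-R,R]$. By Lemma 4.2, this changes it by $O(1/\log R)$, both for $\mu_0$ and for $\mu_h$ with $h$ small. The restricted functions form a bounded equicontinuous family as $\beta$ ranges over $[a,1/a]$. Their squared norms under $\mu_h$ therefore converge uniformly to those under $\mu_0$. Letting $R\to\infty$, we obtain
$$
\rho_n(\theta)^2=(\kappa(\beta)+o(1))\,nL^{-1/\beta}b^{(2\beta+1)/\beta}\qquad\text{as }h\to0, \tag{17}
$$
uniformly in $\beta\in[a,1/a]$. Solving for $b$ gives the first claim. The other claims follow from Corollary 2.1 on letting $D\to-\infty$ and $D\to\infty$. ∎

### 4.6. Proof of Theorem 2.3

The weights are nonnegative, so $T_n$ is nondecreasing in each $Y_i$. This gives the level under (4). The grid has at most $q(1+q\log n)$ points, so a union bound gives
$$
c_{\alpha,n}\le\big(2\log[q(1+q\log n)/\alpha]\big)^{1/2}=\sqrt{2\log\log n}+o(1).
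$$

Let $b=b_n(D,L,\beta)$, and let $\beta'\le\beta$ and $h'\le h$ be the nearest grid values from below. They exist for large $n$ by (9). Put $K=K_\beta(\cdot/h)$ and $K'=K_{\beta'}(\cdot/h')$. Both vanish outside $[-h,h]$, and
$$
0\le K-K'\le1-(h'/h)^\beta+(\beta-\beta')/(e\beta')\le C/q .
$$
Every $g\in\mathcal G(\theta)$ satisfies $g\ge bK\ge bK'$ on $[-h,h]$. On $A_n$, the term of $T_n$ indexed by $(\beta',h')$ thus has conditional mean at least
$$
b\sqrt n\|K'\|_{\nu_n}\ge\sqrt n\|bK\|_{\nu_n}-Cb\sqrt{nh}/q=\rho_n(\theta)-o(1).
$$
The last step uses Lemma 4.3, (9) and $\sqrt n\|bK\|_\nu=\rho_n(\theta)$. This term is conditionally normal with unit variance. It therefore exceeds $c_{\alpha,n}$ with probability at least $\Phi(D)-o(1)$. The final assertion follows from Corollary 2.2. ∎

### 4.7. Proofs of Corollaries 3.1 and 3.2

For Corollary 3.1, the test $I(\hat c>0)$ has asymptotic level $\alpha$ at $g=0$. If $g(0)\ge b$, then $g(0)-\hat c<b$ implies $\hat c>0$. The first claim thus follows from Corollary 2.2.

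For the second claim, $g(0)-\hat c^*<b$ holds exactly when $\phi_n^*$ rejects on the responses $Y_i-g(0)+b$. Their regression function lies in $\mathcal G(b,L,\beta)$, so Theorem 2.3 applies.

For Corollary 3.2, the map $\beta\mapsto1/(2\beta+1)$ is bi-Lipschitz on compact subsets of $(0,\infty)$. Hence $|J_n|$ is comparable to the number $N_n(B)$ of intervals of length $1/\log n$ needed to cover $B$. By (7),
$$
D_n=\sqrt{2u\log\log n}-\sqrt{2\log N_n(B)}+O(1).
$$
The upper and lower box dimensions of $B$ are the upper and lower limits of $\log N_n(B)/\log\log n$. Part (i) now follows from Theorems 2.1 and 2.2.

For part (ii), let $E_m$ be the set of $\beta\in[1/m,m]$ at which the minimal power is at least $\alpha+1/m$ for all $n\ge m$. Then $E=\bigcup_mE_m$. If $E_m$ is nonempty, Theorem 2.1 with $B=E_m$ shows that $D_n$ is bounded below. So $E_m$ has upper box dimension at most $u$.

Conversely, cover the given set by countably many sets of upper box dimension less than $u$, each bounded away from $0$ and $\infty$ and within the range of exponents of the case considered. For each of them, $D_n\to\infty$. Apply Lemma 4.4 to each set and each integer $d$, and combine the tests by (16). ∎

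### 4.8. Proof of Proposition 3.1

We may take $\sigma=1$. Let $Z_k=k^{-1/2}\sum_{i\le k}\varepsilon_{(i)}$, and let $\bar k$ be the number of $|X_i|$ below $\eta$. The $Z_k$ are independent of the design, and $\bar k/n$ converges in probability to a positive constant.

The theorem of Darling and Erdős (1956) states that
$$
\sqrt{2\log\log N}\,\max_{k\le N}Z_k-2\log\log N-\tfrac12\log\log\log N
$$
converges in law to a shifted Gumbel distribution. The critical value $c_n$ of the test therefore satisfies
$$
c_n\sim\sqrt{2\log\log n},\qquad P\Big(\max_{k\le\bar k}Z_k>c_n-\frac1{\log\log n}\Big)\to\alpha. \tag{18}
$$

The test is monotone in the responses, so its power over $\mathcal G(b,L,\beta)$ is smallest at $g=b-L|x|^\beta$. For this $g$, the statistic is $\max_{k\le\bar k}(Z_k+m_k)$, where $m_k=k^{-1/2}\sum_{i\le k}g(X_{(i)})$. On $A_n$, (6) and Lemma 4.3(i) give
$$
m_k=b\sqrt{\lambda nh}\,\Big\{\sqrt t\Big(1-\frac{t^\beta}{\beta+1}\Big)+o(1)\Big\},\qquad t=|X_{(k)}|/h,
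$$
uniformly for $t$ in compact subsets of $(0,\infty)$. In addition, $m_k\le b\sqrt k$ for all $k$. We also have $m_k<0$ for $k\ge Cnh$, because the partial sums decrease once $t>1$.

The limiting expression in braces is largest at $t^\beta=(\beta+1)/(2\beta+1)$. Evaluating it there and using (17) gives
$$
\max_km_k\sim\sqrt{\operatorname{eff}(\beta)}\,\rho_n(b,L,\beta)\sim\gamma^{(2\beta+1)/(2\beta)}\sqrt{2\log\log n}.
$$
If $\gamma>1$, the maximizing index alone gives power tending to one.

Suppose that $\gamma<1$. Every index with $m_k>1/\log\log n$ lies between $cnh(\log\log n)^{-3}$ and $Cnh$. This range is covered by $O(\log\log\log n)$ dyadic intervals, and on each of them $E\max|Z_k|\le C$ by Doob's inequality. The maximum of $Z_k$ over the range is therefore $o_P(\sqrt{\log\log n})$, so these indices cause rejection with probability $o(1)$. By (18), the remaining indices cause rejection with probability at most $\alpha+o(1)$. ∎
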